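\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Di}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}

\title{A winding number for symplectic automorphisms of $T^*S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Seidel \cite{seidel98} showed that the group of compactly supported
symplectic automorphisms of $T^*S^2$ has the weak homotopy type of $\Z$, and
that the Dehn twist generates its group of components. His proofs
\cite{seidel98,seidel08} relate this group to several others through
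fibrations, and end by solving an extension problem. We give a proof in which
the isomorphism with $\Z$ is written down directly. Gromov's two rulings of
$S^2 \times S^2$ \cite{gromov85} define a self-map of that manifold, and we
take the logarithm of its Jacobian along the diagonal. This logarithm counts
Dehn twists. It also gives a formula for making the map trivial near the
diagonal, after which the ordinary Moser argument finishes the proof.
\end{abstract}
\maketitle

We write the unit disc bundle in $T^*S^2$ and its symplectic form as
\[
T = \{(q,p) \in \R^3 \times \R^3 : |q| = 1,\ q \cdot p = 0,\ |p| \leq 1\},
\qquad \eta = \textstyle\sum_i dq_i \wedge dp_i .
\]
The diffeomorphisms of $T$ supported away from $\partial T$ form a group
$\Di$, and those preserving $\eta$ form a subgroup $\Sy$. All spaces of smooth
objects carry the $C^\infty$-topology. The following two results are due to
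Seidel \cite{seidel98}.

\begin{theorem} \label{th:main}
The group $\pi_0(\Sy)$ is infinite cyclic, generated by the Dehn twist
$\tau$. The higher homotopy groups of $\Sy$ vanish.
\end{theorem}

\begin{corollary} \label{th:smooth}
The subgroup of $\pi_0(\Di)$ coming from $\pi_0(\Sy)$ has order two.
\end{corollary}

As in \cite{seidel98}, we work in $X = S^2 \times S^2$, with the form
$\omega = \sigma \oplus \sigma$, where $\sigma$ is the area form of the unit
sphere. Let $J_0$ be the product complex structure, $\Delta$ the diagonal, and
$\iota(x,y) = (y,x)$. The formula
\[
(x,y) = \big(q \times p + \sqrt{1-|p|^2}\,q,\ \ q \times p - \sqrt{1-|p|^2}\,q\big)
\]
identifies the interior of $T$ with $X \setminus \Delta$, and $2\eta$ with
$\omega$. Indeed, it is an $SO(3)$-equivariant diffeomorphism which matches
the moment maps $2q \times p$ and $x+y$. The kernel of the difference of the
two forms therefore contains the tangent spaces to the orbits. These are
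hyperplanes for $p \neq 0$, so the difference is zero.

Let $\Sy' \subset \Sy$ consist of the maps supported in $\{|p| \leq 1/2\}$.
The inclusion is a homotopy equivalence: conjugate by $(q,p) \mapsto (q,cp)$,
with $c$ going from $1$ to $1/2$, and extend by the identity. We regard the
elements of $\Sy$ as automorphisms of $X$, so that those of $\Sy'$ are the
identity on the neighbourhood $U = \{|x+y| \geq 1\}$ of $\Delta$.

Call a smooth map $F: X \to X$ \emph{admissible} if it fixes each point of
$\Delta$, and its derivative at these points is invertible and $J_0$-linear.
Such a map has a Jacobian
\[
\delta(F) = {\det}_{\C}(DF|_\Delta) : \Delta \longrightarrow \C^* ,
\]
which is multiplicative under composition. Note that $\delta(\iota) = -1$, and
that $\delta(\phi) = 1$ for $\phi \in \Sy'$. Let $\J$ be the space of
$\omega$-compatible almost complex structures on $X$ which equal $J_0$ on
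$TX|_\Delta$. The usual pointwise contraction retracts $\J$ to $J_0$. A
two-form $\Omega$ \emph{tames} $J$ if $\Omega(u,Ju) > 0$ for all $u \neq 0$;
this condition is convex in $\Omega$ and implies nondegeneracy.

\begin{lemma} \label{th:rulings}
There are admissible maps $F_J$, depending continuously on $J \in \J$, such
that $F_{J_0} = \id$ and $F_J^*\omega$ tames $J$. If $\psi$ is an admissible
symplectic automorphism of $X$, then $F_{\psi^*J} = F_J \circ \psi$ if $\psi$
acts trivially on homology, and $F_{\psi^*J} = \iota \circ F_J \circ \psi$
otherwise.
\end{lemma}

This is the only place where pseudo-holomorphic curves enter, and we leave it
for last. The other ingredient is elementary: a logarithm of $\delta(F)$
allows one to cut off $F$ near $\Delta$ without losing tameness.

\begin{lemma} \label{th:cutoff}
Let admissible maps $F_z$, smooth functions $\ell_z: \Delta \to \C$ with
$e^{\ell_z} = \delta(F_z)$, and structures $J_z \in \J$ depend continuously on
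a point $z$ of a compact space. Then there are closed neighbourhoods
$V' \subset V$ of $\Delta$ and a continuous family of smooth maps
$f_z: X \to X$ such that
\begin{enumerate}
\item[(a)] $f_z = \id$ on $V'$, and $f_z = F_z$ outside $V$;
\item[(b)] $f_z^*\omega$ tames $J_z$ on $V$;
\item[(c)] $f_z = F_z$ whenever $F_z \in \Sy'$ and $\ell_z = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit $z$; by compactness, all constants below can be chosen independently
of it. Identify the complex line bundle $TS^2$ with a neighbourhood of
$\Delta$ by
\begin{equation} \label{eq:tube}
T_bS^2 \ni v \longmapsto (b+v,\,b-v)/\sqrt{1+|v|^2}.
\end{equation}
This takes the zero-section to $\Delta$, and has complex linear derivative
there. For $|v| \leq r$, with $r < 1$ small, put
\[
F^s(v) = s^{-1} F\big(s\,e^{(s-1)\ell(b)}\,v\big), \qquad 0 < s \leq 1,
\]
where scalars act fibrewise. In a local trivialization, write $v = (b,\xi)$,
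$F = (P,Q)$ and $\xi' = e^{(s-1)\ell(b)}\xi$. Then $P(b,0) = b$, $Q(b,0) = 0$,
$\partial_\xi Q(b,0) = e^{\ell(b)}$, and
\[
F^s(b,\xi) = \Big(P(b,s\xi'),\ \int_0^1 \partial_\xi Q(b,ts\xi')\,\xi'\,dt\Big).
\]
Hence the family extends smoothly to $s = 0$, and joins $F^0 = \id$ to
$F^1 = F$. Each $F^s$ fixes $\Delta$ pointwise, and its derivative there,
\[
\begin{pmatrix}
1 & s\,e^{(s-1)\ell}\,\partial_\xi P \\ 0 & e^{s\ell}
\end{pmatrix},
\]
is complex linear and invertible. Since $J = J_0$ along $\Delta$, the form
$(F^s)^*\omega$ tames $J$ at those points. After shrinking $r$, there is
therefore a $c > 0$ with
\begin{equation} \label{eq:tame}
\big((F^s)^*\omega\big)(u,Ju) \geq c\,|u|^2
\quad \text{on } V = \{|v| \leq r\}, \text{ for all } s \in [0,1].
\end{equation}

Now let $s$ vary slowly with $v$. Fix a smooth $\chi: \R \to [0,1]$ which is
$0$ on $(-\infty,1/4]$ and $1$ on $[1/2,\infty)$. For $\eps > 0$ with
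$2^{-1/\eps} < r$, set $\beta(v) = \chi(|v|^\eps)$ and
\[
f(v) = F^{\beta(v)}(v) \ \text{ on } V, \qquad f = F \ \text{ elsewhere}.
\]
This is smooth and satisfies (a), with $V' = \{|v| \leq 4^{-1/\eps}\}$. On $V$
we have
\[
Df = \big(DF^s + \partial_s F^s \otimes d\beta\big)\big|_{s = \beta(v)} .
\]
Here $|\partial_s F^s(v)| \leq C|v|$, because every $F^s$ fixes $\Delta$, and
$|d\beta| \leq C\eps/|v|$, with $C$ independent of $\eps$. The first term is
bounded and the second is $O(\eps)$, so \eqref{eq:tame} gives (b) for small
$\eps$. In the situation of (c), all the $F^s$ are the identity, since
$V \subset U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Since $\J$ is contractible, there is a unique continuous family of functions
$\ell_J: \Delta \to \C$ with $e^{\ell_J} = \delta(F_J)$ and $\ell_{J_0} = 0$.
For $\phi \in \Sy'$, Lemma \ref{th:rulings} gives
$\delta(F_{\phi^*J}) = \pm\delta(F_J)$. As $\J \times \Delta$ is connected,
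there is an integer $w(\phi)$, the \emph{winding number} of $\phi$, such that
\[
\ell_{\phi^*J} = \ell_J + \pi i\, w(\phi) \qquad \text{for all } J \in \J .
\]
This formula shows that $w: \Sy' \to \Z$ is a continuous homomorphism.

Next we evaluate $w$ on the Dehn twist. Take a smooth function $\theta$ which
is $0$ on $[0,1/2]$ and $\pi$ on $[1,2]$. Let $h_t: X \to X$ rotate both $x$
and $y$ about the axis $x+y$ through the angle $t\,\theta(|x+y|)$. Because
$x+y$ is the moment map, this is the Hamiltonian flow of $\Theta(|x+y|)$,
where $\Theta' = \theta$. On $U$ one has $h_1 = \iota$, and the Dehn twist is
$\tau = \iota \circ h_1 \in \Sy'$. In the coordinates \eqref{eq:tube}, $h_t$
is multiplication by $e^{\pi i t}$ near $\Delta$. So $h_t$ is admissible,
$F_{h_t^*J_0} = h_t$, and by continuity $\ell_{h_t^*J_0} = \pi i t$. Since
$\iota$ is holomorphic, $\tau^*J_0 = h_1^*J_0$, and therefore $w(\tau) = 1$.

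It now suffices to show that every continuous family $(\phi_z)_{z \in S^n}$ in
$\ker w$, $n \geq 0$, is nullhomotopic in $\Sy$. The case $n = 0$ then makes
$w$ an isomorphism from $\pi_0(\Sy') = \pi_0(\Sy)$ to $\Z$, and the other
cases dispose of the higher homotopy groups.

Extend $J_z = \phi_z^*J_0$ to a family in $\J$ parametrized by the ball
$B^{n+1}$, and apply Lemma \ref{th:cutoff} to $F_{J_z}$, $\ell_{J_z}$ and
$J_z$. The resulting maps $f_z$ are the identity on $V'$, and $f_z^*\omega$
tames $J_z$ on all of $X$. In particular $f_z$ is a local diffeomorphism,
hence a diffeomorphism, $X$ being closed and simply connected. For
$z \in S^n$ we have $\ell_{J_z} = \pi i\,w(\phi_z) = 0$. Thus $F_{J_z}$ has
Jacobian $1$, so it equals $\phi_z$ rather than $\iota \circ \phi_z$, and (c)
gives $f_z = \phi_z$.

Finally we apply Moser's argument. Choose a primitive $\lambda$ of $\omega$ on
$X \setminus \Delta \subset T^*S^2$, and put
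$\alpha_z = f_z^*\lambda - \lambda$, extended by zero over $\Delta$. For
$0 \leq t \leq 1$ the forms
\[
\omega_{z,t} = \omega + t\,d\alpha_z = (1-t)\,\omega + t\,f_z^*\omega
\]
tame $J_z$, so they are symplectic. The vector fields defined by
$\omega_{z,t}(Y_{z,t},\cdot) = -\alpha_z$ vanish on $V'$, and their flows
$g_{z,t}$ satisfy $g_{z,t}^*\omega_{z,t} = \omega$. Hence
$z \mapsto f_z \circ g_{z,1}$ maps $B^{n+1}$ to $\Sy$. For $z \in S^n$ one has
$\omega_{z,t} = \omega$, so $\phi_z \circ g_{z,t}$ is a homotopy in $\Sy$ from
the given family to the boundary of this ball.
\end{proof}

The compactification, the maps $F_J$ and the flow $h_t$ all come from
\cite{seidel98}, as does the observation that $\tau^2$ is detected by the
rotation of the normal bundle of $\Delta$. What differs is the order of the
steps. In \cite{seidel98}, and in the more detailed version for
$T^*\R P^2$ in \cite[Section 3]{evans11}, $F_J$ is first made symplectic by a
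Moser argument relative to $\Delta$. To get back to compact supports, one then
fibres the group of symplectic automorphisms fixing $\Delta$ over a gauge
group, finds the homotopy type of that gauge group, compares the fibre with
$\Sy$ by a parametrized symplectic neighbourhood theorem, and identifies an
extension of $\Z/2$ by $\Z$. The proof in \cite[Section 1b]{seidel08} uses
three fibrations, as does the recent computation for rational homology balls
\cite{abh26}. Here the cut-off comes first, at a stage when only an open
condition has to be preserved, and none of those steps is needed. The devices
used for this are familiar ones. The rescaling $s^{-1}F(sv)$ is borrowed from
the uniqueness proof for tubular neighbourhoods \cite[Chapter 4]{hirsch76},
slowly varying cut-off functions are standard, and the primitive
$f^*\lambda - \lambda$ appears for instance in \cite[Section 2.3]{hpw16}.

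\begin{proof}[Proof of Corollary \ref{th:smooth}]
On the zero-section $\tau$ is the antipodal map, so it acts by $-1$ on
$H_2(T)$ and is nontrivial in $\pi_0(\Di)$. To deal with $\tau^2 = h_2$ we use
a loop from \cite{seidel98}: let $k_t$ keep $x$ fixed and rotate $y$ about $x$
through the angle $-\pi t$. This is admissible, with
$\delta(k_t) = e^{-\pi i t}$. So $k_t \circ h_t$, $0 \leq t \leq 2$, is a path
of admissible diffeomorphisms with Jacobian $1$, from $\id$ to $\tau^2$. Apply
Lemma \ref{th:cutoff} to it, with $\ell = 0$ and $J = J_0$. The new path has
the same endpoints, and consists of local diffeomorphisms of $X$ which are the
identity near $\Delta$. It therefore lies in $\Di$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{th:rulings}]
Let $A_1 = [\mathrm{pt} \times S^2]$ and $A_2 = [S^2 \times \mathrm{pt}]$. We
use the same two facts about an $\omega$-compatible $J$ on $X$ as
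\cite{seidel98}; see \cite[2.4.$A_1$]{gromov85} or
\cite[Sections 2.6, 9.4 and 9.5]{ms12}.
\begin{itemize}
\item For $i = 1,2$, the $J$-holomorphic spheres in the class $A_i$ are the
fibres of a smooth fibre bundle $p_i: X \to S^2$. Locally in $J$, one can
choose $p_i$ to depend continuously on $J$.
\item Two distinct embedded $J$-holomorphic spheres with intersection number
one meet exactly once, and transversally.
\end{itemize}
For $J \in \J$ the diagonal is a $J$-holomorphic sphere in the class
$A_1 + A_2$, so $p_i$ restricts to a diffeomorphism $\Delta \to S^2$. We
normalize $p_i$ by requiring that $p_i(x,x) = x$, which determines it
uniquely, and set $F_J = (p_1,p_2)$. This fixes $\Delta$ pointwise, depends
continuously on $J$, and is the identity for $J = J_0$.

The kernel of $Dp_i$ is $J$-invariant. At a point of $\Delta$ it has the
complex complement $T\Delta$, on which $Dp_i(u,u) = u$. Hence $Dp_i$ is complex
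linear there. Since $X$ is connected, it follows that the isomorphism
$TX/\ker Dp_i \to p_i^*TS^2$ preserves the complex orientations everywhere.
In other words $(p_i^*\sigma)(u,Ju) \geq 0$, with equality only for
$u \in \ker Dp_i$. The two kernels are transverse because $A_1 \cdot A_2 = 1$.
So $F_J^*\omega = p_1^*\sigma + p_2^*\sigma$ tames $J$. In particular $DF_J$
is invertible, and $F_J$ is admissible.

An admissible symplectic automorphism $\psi$ permutes $A_1$ and $A_2$, these
being the only classes of square zero and intersection number one with
$\Delta$. The maps $p_i \circ \psi$ are normalized and have
$\psi^*J$-holomorphic fibres. They are therefore the two components of
$F_{\psi^*J}$, in the order given by that permutation.
\end{proof}

\begin{remark}
The proof of Theorem \ref{th:main} is compatible with $\iota$, which acts by
$(q,p) \mapsto (-q,-p)$ on $T$ and by $v \mapsto -v$ in \eqref{eq:tube}. The
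$\iota$-invariant $J \in \J$ form a contractible space. For such $J$, the map
$F_J$ commutes with $\iota$ by Lemma \ref{th:rulings}. So do its cut-off and,
if $\lambda$ is chosen invariant, the Moser flow. The Theorem thus holds also
for the centralizer of $\iota$ in $\Sy$. That is the analogue of $\Sy$ for
$T^*\R P^2$, so one recovers the result of Evans \cite[Section 3]{evans11}.
\end{remark}

\end{document}
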